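\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbf E}
\newcommand{\prob}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{|\!|\!|#1|\!|\!|}

\title{Periodic Homogenization for Hypoelliptic Diffusions:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hairer and Pavliotis on the diffusive limit of an inertial particle in a periodic force field, including the formula for the effective diffusivity and both Wasserstein bounds. One application of Girsanov's theorem yields ergodicity and shows that the solution of the cell problem is smooth and globally Lipschitz. No hypoelliptic theory is needed.
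\end{abstract}

\section{Introduction}

This paper is concerned with the large scale motion of a particle whose position obeys the Langevin equation
\begin{equation}\label{e:langevin}
\tau\ddot x(t)=v(x(t))-\dot x(t)+\sigma\dot\beta(t)\;,\qquad x(t)\in\R^n\;.
\end{equation}
Here $\tau$ and $\sigma$ are positive constants, $\beta$ is a standard Brownian motion, and $v$ is a smooth $\mathbb Z^n$-periodic vector field, which need not be a gradient.

Without inertia the generator is elliptic, and convergence of $\eps x(t/\eps^2)$ to a Brownian motion, for a centered drift, is classical \cite{BLP78}. For $\tau>0$, gradient drifts were treated in \cite{PV85,Rod89}. The general periodic case is due to Hairer and Pavliotis \cite{HP04}, who also obtained the rate $\eps^\alpha$ for all $\alpha<\frac12$. They approximate the position by a martingale, as in \cite{KV86}, estimate its bracket by means of a second Poisson equation, and conclude by a time change.

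The hard part of their argument is to solve the Poisson equations, since the generator is degenerate, the velocity is unbounded, and the invariant measure is not explicit. They use global subelliptic estimates \cite{EPR99,EH00} to obtain a compact resolvent, bounds on the invariant density, and solutions in Schwartz spaces with Gaussian weights. This approach was carried over to random flows in \cite{PSZ07}. Another line of work gives derivative estimates with polynomial weights \cite{Tal02,Kop15}; for periodic non-gradient forces, such estimates and a functional central limit theorem are proved in \cite{JPS15}. For gradient forces, a rate in the central limit theorem at a fixed time was recently obtained in \cite{YWZ26}.

Our aim is to prove the theorem of \cite{HP04} using only textbook stochastic calculus. We displace a trajectory by a deterministic curve which vanishes after time $1$. The resulting Girsanov density is positive, which gives ergodicity, and depends smoothly on the displacement, which gives regularity. The useful point is that all the bounds involve only the \emph{difference} of two initial velocities. We therefore measure oscillations in terms of this difference, instead of using a Lyapunov function, and find that the solutions of the Poisson equations have bounded derivatives. This removes the subelliptic estimates, H\"ormander's theorem, the spectral theory, the study of the invariant density and the weighted derivative bounds. It also makes the bracket of the martingale bounded.

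Several ingredients are borrowed. The change of measure is the one used by Guillin and Wang \cite{GW12}, following \cite{ATW06}, to derive Bismut formulas. The contraction argument adapts Hairer and Mattingly's proof of Harris' theorem \cite{HM11} to a distance of the kind used in \cite{EM19}. A contraction and a Bismut formula have been combined to bound derivatives in \cite{GDVM19} for elliptic diffusions and, closest to our argument, by Ye and Zhang \cite{YZ26} for Langevin dynamics with a confining potential and large friction. The second Poisson equation and the final time change are taken from \cite{HP04}. We do not assume any result from these papers.

Section~\ref{s:results} fixes the notation and states the theorem. Section~\ref{s:est} contains the estimates on the Poisson equation and on the velocity. The theorem is proved in Section~\ref{s:proof}, and Section~\ref{s:concl} comments on the scope of the method.

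\section{Notation and Results}\label{s:results}

In terms of $y(t)=\sqrt\tau\,\dot x(t)$, equation \eqref{e:langevin} reads
\begin{equation}\label{e:system}
dx=\frac{y}{\sqrt\tau}\,dt\;,\qquad
dy=\frac{v(x)}{\sqrt\tau}\,dt-\frac y\tau\,dt+\frac{\sigma}{\sqrt\tau}\,d\beta\;.
\end{equation}
Reducing the position modulo $\mathbb Z^n$ gives a Markov process $Z(t)$ on $\T^n\times\R^n$. We write $z=(x,y)$ for its deterministic initial condition, $\PP_tf(z)=\E f(Z(t))$ for its semigroup, and
\[
\LL=\frac1{\sqrt\tau}\bigl(y\cdot\nabla_x+v(x)\cdot\nabla_y\bigr)
+\frac1\tau\Bigl(-y\cdot\nabla_y+\frac{\sigma^2}2\Delta_y\Bigr)
\]
for its generator. We will see in Theorem~\ref{t:poisson} that there is exactly one invariant probability measure $\mu$.

Call a smooth function $f$ on $\T^n\times\R^n$ \emph{admissible} if $e^{-\delta|y|^2}f$ is bounded for every $\delta>0$. When $\int v\,d\mu=0$, Corollary~\ref{c:cell} shows that the cell problem
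\begin{equation}\label{e:cell}
-\LL\Phi=\frac y{\sqrt\tau}
\end{equation}
has an admissible solution, unique up to an additive constant. The solution used in \cite{HP04} is admissible, so it is the same one. The effective diffusivity is
\begin{equation}\label{e:cov}
\KK^2=\frac{\sigma^2}\tau\int(\nabla_y\Phi)(\nabla_y\Phi)^{\mathsf T}\,d\mu\;,
\qquad(\nabla_y\Phi)_{ij}=\partial_{y_j}\Phi_i\;.
\end{equation}

For probability measures $\nu_1,\nu_2$ on a separable Banach space, the $p$-Wasserstein distance and its weak version are
\begin{align*}
\n{\nu_1-\nu_2}_{p,W}&=\inf\bigl(\E\|X_1-X_2\|^p\bigr)^{1/p}\;,\\
\n{\nu_1-\nu_2}_{p}&=\sup_{\|\ell\|\le1}\inf\bigl(\E|\ell(X_1)-\ell(X_2)|^p\bigr)^{1/p}\;.
\end{align*}
The infima run over all couplings $(X_1,X_2)$ of $\nu_1$ and $\nu_2$, and $\ell$ ranges over the dual space. To bound the second infimum it suffices to couple the images of $\nu_1$ and $\nu_2$ under $\ell$, since such a coupling lifts by disintegration. Fix $T>0$ and equip $\BB=\CC([0,T],\R^n)$ with the supremum norm.

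\begin{theorem}[Hairer and Pavliotis]\label{t:main}
Suppose that $v\in\CC^\infty(\T^n,\R^n)$ and $\int v\,d\mu=0$. Let $\nu_\eps$ be the law on $\BB$ of $X^\eps(t)=\eps x(t/\eps^2)$, and let $\nu$ be the law of a Brownian motion with covariance $\KK^2$. Given $p\ge1$ and $\alpha\in(0,\frac12)$, there exists $C$ such that, for all $\eps\in(0,1)$,
\begin{equation}\label{e:weak}
\n{\nu_\eps-\nu}_p\le C\eps^\alpha\;.
\end{equation}
Moreover, for all $k\in\R^n$ with $|k|\le1$, the images of these laws under the map $(\pi_kX)(t)=\langle k,X(t)\rangle$ from $\BB$ to $\CC([0,T],\R)$ satisfy
\begin{equation}\label{e:strong}
\n{\pi_k^*\nu_\eps-\pi_k^*\nu}_{p,W}\le C\eps^\alpha\;.
\end{equation}
\end{theorem}

\begin{remark}
It also follows that $\nu_\eps$ converges weakly to $\nu$. Indeed, the martingales $M^\eps$ which approximate $X^\eps$ in \eqref{e:approx} have uniformly Lipschitz brackets, so they are tight by Kolmogorov's criterion, and \eqref{e:weak} identifies the limit.
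\end{remark}

\begin{remark}
If $\bar v=\int v\,d\mu\ne0$, the same proof applies to $x(t)-\bar vt$, with $y/\sqrt\tau-\bar v$ on the right of \eqref{e:cell}. It also allows a random initial condition which is independent of $\beta$ and has moments of all orders.
\end{remark}

We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_p$ for the norm of $L^p(\prob)$, and $\CC_b^\infty$ for the smooth functions which are bounded together with each of their derivatives. The constant $C$ may change from line to line. Besides It\^o's formula and Girsanov's theorem for bounded drifts, we use the following standard facts.
\begin{itemize}
\item \emph{Krylov--Bogolyubov} \cite[\S3.1]{DZ96}. A Feller process whose laws at times $t\ge0$ are tight, for some initial condition, has an invariant probability measure.
\item \emph{Burkholder--Davis--Gundy} \cite[Thm~IV.4.1]{RY99}. A real continuous local martingale $N$ with $N(0)=0$ satisfies $\|\sup_{t\le T}|N(t)|\|_p\le C_p\|\langle N\rangle_T^{1/2}\|_p$.
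\item \emph{Dambis--Dubins--Schwarz} \cite[Thm~V.1.7]{RY99}. For such an $N$ there is a standard Brownian motion $B$, on an extension of the probability space, with $N(t)=B(\langle N\rangle_t)$.
\item \emph{Kolmogorov} \cite[Thm~I.2.1]{RY99}. For $\alpha<\frac12$, the $\alpha$-H\"older constant of a Brownian motion on a fixed bounded interval has moments of all orders.
\end{itemize}

\section{Preliminary Estimates}\label{s:est}

In Section~\ref{s:poisson} we construct $\mu$ and solve the Poisson equation. In Section~\ref{s:vel} we bound the error in the martingale approximation. Both rely on the fact that the initial velocity enters $y(t)$ linearly, up to an error of order one: for some $\delta_0>0$,
\begin{equation}\label{e:vel}
y(t)=e^{-t/\tau}y+\eta(t)\;,\qquad
\sup_z\,\sup_{j\ge0}\,\E\sup_{t\in[j,j+1]}e^{\delta_0|\eta(t)|^2}<\infty\;.
\end{equation}
To see this, use variation of constants in \eqref{e:system} to get, for $t\in[j,j+1]$,
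\[
|\eta(t)|\le\sqrt\tau\,\|v\|_\infty
+\frac\sigma{\sqrt\tau}\Bigl|\int_0^je^{(s-j)/\tau}d\beta(s)\Bigr|
+\frac\sigma{\sqrt\tau}\Bigl|\int_j^te^{(s-j)/\tau}d\beta(s)\Bigr|\;.
\]
The first integral is a centered Gaussian vector with covariance at most $\tau/2$. The second is a Brownian motion run for a deterministic time at most $e^{2/\tau}$, so its supremum has Gaussian tails by the reflection principle.

\subsection{The invariant measure and the Poisson equation}\label{s:poisson}

The first lemma trades a change of the initial condition for a change of measure.

\begin{lemma}\label{l:shift}
There are matrices $J_t$, bounded in $t$ and zero for $t\ge1$, with the following property. For each initial condition $z$ there are random variables $R_a>0$ of mean one, indexed by $a\in\R^{2n}$, such that
\begin{equation}\label{e:shift}
\PP_tf(z+a)=\E\bigl[f(Z(t)+J_ta)\,R_a\bigr]
\end{equation}
for all $t\ge0$ and all bounded measurable $f$. Furthermore:
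\begin{itemize}
\item[(i)] $\E\min(1,R_a)\ge e^{-C_0(1+|a|^2)}$, with $C_0$ independent of $z$ and $a$;
\item[(ii)] the map $a\mapsto R_a$ is smooth with values in $L^2(\prob)$, and each of its derivatives at $a=0$ is bounded in $L^2(\prob)$ uniformly in $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ which equals $1$ near $0$ and vanishes on $[1,\infty)$. For $a=(a_1,a_2)\in\R^n\times\R^n$, set
\begin{gather*}
w_a(t)=\chi(t)\Bigl(a_1+\frac{t\,a_2}{\sqrt\tau}\Bigr)\;,\qquad
J_ta=\bigl(w_a(t),\sqrt\tau\,\dot w_a(t)\bigr)\;,\\
\sigma u_a(t)=v\bigl(x(t)+w_a(t)\bigr)-v(x(t))-\dot w_a(t)-\tau\ddot w_a(t)\;.
\end{gather*}
By substitution, $Z(t)+J_ta$ starts from $z+a$ and solves \eqref{e:system} with $d\beta$ replaced by $d\beta-u_a\,dt$. The adapted process $u_a$ vanishes for $t\ge1$ and satisfies $|u_a|\le C|a|$. Girsanov's theorem and uniqueness for \eqref{e:system} therefore give \eqref{e:shift} with
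\[
R_a=e^{L_a}\;,\qquad L_a=\int_0^1\langle u_a,d\beta\rangle-\frac12\int_0^1|u_a|^2\,dt\;.
\]
By Jensen's inequality, $\E\min(1,R_a)\ge\E e^{-|L_a|}\ge e^{-\E|L_a|}$. Since $\E|L_a|\le C(|a|+|a|^2)$, this proves (i).

Each derivative of $u_a(t)$ with respect to $a$ is bounded by a deterministic constant. By Taylor's formula and the Burkholder--Davis--Gundy inequality, $a\mapsto L_a$ is therefore smooth in every $L^q(\prob)$, $1\le q<\infty$, with bounds that are uniform in $z$ and locally uniform in $a$. The bound on $u_a$ also gives $\E R_a^q\le e^{Cq^2|a|^2}$. From H\"older's inequality and $|e^s-e^r-e^r(s-r)|\le(e^s+e^r)|s-r|^2$ we deduce that $\nabla_aR_a=R_a\nabla_aL_a$ in every $L^q(\prob)$. By induction, each derivative of $R_a$ is $R_a$ times a polynomial in the derivatives of $L_a$, which proves (ii).
\end{proof}

Property (i) leads to a contraction in the seminorm
\[
[f]=\sup_{z,z'}\frac{|f(z)-f(z')|}{\kappa+|y-y'|}\;,
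\]
where $\kappa\ge1$ is fixed by the next lemma.

\begin{lemma}\label{l:contract}
One can choose $\kappa\ge1$ and $C,\gamma>0$ so that $[\PP_tf]\le Ce^{-\gamma t}\|f\|_\infty$ for all $t\ge0$ and all bounded measurable $f$.
\end{lemma}

\begin{proof}
Put $\lambda=e^{-1/\tau}$ and $b=\sup_z\E|\eta(1)|$. Take two points $z,z'$ and let $r=|y-y'|$. The positions lie on the torus, so $z'=z+a$ for some $a$ with $|a|^2\le n+r^2$. Since $J_1=0$, \eqref{e:shift} shows that the laws at time $1$ of the processes started from $z$ and $z'$ both dominate the measure $A\mapsto\E[\mathbf 1_A(Z(1))\min(1,R_a)]$. They thus have a coupling whose components agree with probability at least $\theta(r)=e^{-C_0(1+n+r^2)}$. Under any coupling, the expected distance between the two velocities is at most $\lambda r+2b$, by \eqref{e:vel}. Hence
\[
|\PP_1f(z)-\PP_1f(z')|\le[f]\bigl(\kappa(1-\theta(r))+\lambda r+2b\bigr)=[f]\bigl(\kappa+r-G(r)\bigr)\;,
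\]
where $G(r)=\kappa\theta(r)+(1-\lambda)r-2b$.

Choose $\kappa$ so that $\kappa\theta(r)>2b$ for $r\le2b/(1-\lambda)$. The function $G(r)/(\kappa+r)$ is then positive and continuous on $[0,\infty)$ and tends to $1-\lambda$, so its infimum $c$ lies in $(0,1)$. This gives $[\PP_1f]\le(1-c)[f]$. The claim follows by iteration, because $[\PP_sf]\le2\|f\|_\infty$ for every $s\ge0$.
\end{proof}

We now come to the main estimate.

\begin{theorem}\label{t:poisson}
The process $Z$ has a unique invariant probability measure $\mu$, and $\PP_tf\to\int f\,d\mu$ pointwise for every bounded measurable $f$. If $h\in\CC_b^\infty$ and $\int h\,d\mu=0$, then the equation $-\LL F=h$ has a smooth solution with $\nabla F\in\CC_b^\infty$.
\end{theorem}

\begin{proof}
The process is Feller because \eqref{e:system} has Lipschitz coefficients, and its laws are tight by \eqref{e:vel}. So an invariant probability measure $\mu$ exists. Lemma~\ref{l:contract} and dominated convergence give
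\[
\PP_tf(z)-\int f\,d\mu=\int\bigl(\PP_tf(z)-\PP_tf(z')\bigr)\,\mu(dz')\longrightarrow0\;,
\]
which also proves uniqueness.

We claim that $\PP_th$ is smooth and that
\begin{equation}\label{e:decay}
\|\nabla^m\PP_th\|_\infty\le C_me^{-\gamma t}\qquad\text{for all }m\ge1,\ t\ge0\;.
\end{equation}
For $t\le1$, differentiate \eqref{e:shift} at $a=0$ and use Lemma~\ref{l:shift}(ii). For $t\ge1$, put $\phi=\PP_{t-1}h$. Since $J_1=0$ and $\E R_a=1$, we have
\[
\PP_th(z+a)=\phi(x,\lambda y)+\E\bigl[\bigl(\phi(Z(1))-\phi(x,\lambda y)\bigr)R_a\bigr]\;,\qquad\lambda=e^{-1/\tau}\;.
\]
On the right only $R_a$ depends on $a$. The factor multiplying it is at most $[\phi](\kappa+|\eta(1)|)$ in absolute value. By Lemma~\ref{l:contract} and \eqref{e:vel}, its $L^2$ norm is at most $Ce^{-\gamma t}$, uniformly in $z$. Differentiating at $a=0$ and applying the Cauchy--Schwarz inequality proves \eqref{e:decay}.

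By \eqref{e:decay}, the integral
\[
F(z)=\int_0^\infty\bigl(\PP_th(z)-\PP_th(0)\bigr)\,dt
\]
converges, can be differentiated under the integral sign, and satisfies $\nabla F\in\CC_b^\infty$. It\^o's formula for $h$ shows that $\PP_th(z)$ is continuously differentiable in $t$, and It\^o's formula for $\PP_th\in\CC_b^\infty$ gives $\partial_t\PP_th=\partial_s\PP_s\PP_th|_{s=0}=\LL\PP_th$. Therefore $\LL F=\int_0^\infty\partial_t\PP_th\,dt=\int h\,d\mu-h=-h$.
\end{proof}

\begin{corollary}\label{c:cell}
If $\int v\,d\mu=0$, then \eqref{e:cell} has a smooth solution $\Phi$ with $\nabla\Phi\in\CC_b^\infty$. Up to an additive constant, it is the only admissible solution.
\end{corollary}

\begin{proof}
Solve $-\LL\Psi=v$ componentwise by Theorem~\ref{t:poisson}. Since $\LL(\sqrt\tau\,y)=v-y/\sqrt\tau$, we can take $\Phi=\sqrt\tau\,y+\Psi$. For uniqueness, let $f$ be admissible with $\LL f=0$. By It\^o's formula and \eqref{e:vel}, $f(Z(t))$ is a martingale bounded in $L^2$. As $Z(t)$ converges in law to $\mu$, uniform integrability gives $f(z)=\E f(Z(t))\to\int f\,d\mu$. Hence $f$ is constant.
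\end{proof}

\begin{remark}
Although we do not need it, $\KK^2$ is strictly positive definite. Repeating the proof of \eqref{e:shift} with a curve $w$ such that $w(0)=\dot w(0)=0$ shows that the law of $Z(1)$ is equivalent to each of its translates. Thus $\mu$ has full support. If $\langle k,\KK^2k\rangle=0$, then $\langle k,\Phi\rangle$ is independent of $y$, and \eqref{e:cell} gives $\nabla_x\langle k,\Phi\rangle=-k$. Periodicity forces $k=0$.
\end{remark}

\subsection{The particle velocity and the martingale approximation}\label{s:vel}

For a Lipschitz function, a crude bound on the largest velocity is enough to control the boundary terms in It\^o's formula.

\begin{lemma}\label{l:mart}
Let $F$ be a smooth function on $\T^n\times\R^n$ with bounded gradient, let $h=-\LL F$, and set
\[
M_F^\eps(t)=\frac{\eps\sigma}{\sqrt\tau}\int_0^{t/\eps^2}\nabla_yF(Z(s))\,d\beta(s)\;.
\]
For every $p\ge4$ there exists $C$ such that, for all $\eps\in(0,1)$,
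\[
\Bigl\|\sup_{t\le T}\Bigl|\eps\int_0^{t/\eps^2}h(Z(s))\,ds-M_F^\eps(t)\Bigr|\Bigr\|_p\le C\sqrt\eps\;,\qquad
\Bigl\|\sup_{t\le T}|M_F^\eps(t)|\Bigr\|_p\le C\;.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, the difference in the first bound equals $\eps F(z)-\eps F(Z(t/\eps^2))$, whose absolute value is at most $C\eps(1+|y|+|\eta(t/\eps^2)|)$. Summing over unit intervals and using \eqref{e:vel}, we get $\E\sup_{s\le T/\eps^2}|\eta(s)|^p\le C\eps^{-2}$. The first norm is thus at most $C\eps^{1-2/p}\le C\sqrt\eps$. The second bound follows from the Burkholder--Davis--Gundy inequality, because $\langle M_F^\eps\rangle_T\le CT$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We finish with the time change argument of \cite{HP04}, in which the martingale integrands are now bounded.

\begin{proof}
Both distances increase with $p$, so we may assume that $p\ge4$. Let $M^\eps=M_\Phi^\eps$. Since $\dot x=y/\sqrt\tau=-\LL\Phi(Z)$, Lemma~\ref{l:mart}, applied to each component of $\Phi$, gives
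\begin{equation}\label{e:approx}
\Bigl\|\sup_{t\le T}|X^\eps(t)-M^\eps(t)|\Bigr\|_p\le C\sqrt\eps\;.
\end{equation}
It therefore suffices to prove \eqref{e:weak} and \eqref{e:strong} with the law of $M^\eps$ in place of $\nu_\eps$.

The matrix bracket of $M^\eps$ is $\int_0^tQ(Z(s/\eps^2))\,ds$, where $Q=\frac{\sigma^2}\tau(\nabla_y\Phi)(\nabla_y\Phi)^{\mathsf T}$. Its deviation from $t\KK^2$ is
\[
D(t)=\eps^2\int_0^{t/\eps^2}\bigl(Q(Z(s))-\KK^2\bigr)\,ds\;.
\]
The entries of $Q-\KK^2$ belong to $\CC_b^\infty$ by Corollary~\ref{c:cell} and have $\mu$-mean zero by \eqref{e:cov}. Applying Theorem~\ref{t:poisson} and then Lemma~\ref{l:mart} to each of them, we find that $D^*=\sup_{t\le T}|D(t)|$ satisfies
\begin{equation}\label{e:bracket}
\|D^*\|_{2p}\le C\eps\;.
\end{equation}

Let $\ell\in\BB^*$ with $\|\ell\|\le1$. We view it as an $\R^n$-valued measure on $[0,T]$ of total variation at most $1$, and define
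\[
g(s)=\ell([s,T])\;,\qquad
N(t)=\int_0^t\langle g(s),dM^\eps(s)\rangle\;,\qquad
q(t)=\int_0^t\langle g(s),\KK^2g(s)\rangle\,ds\;.
\]
Integration by parts gives $\ell(M^\eps)=N(T)$. The same identity for a Brownian motion shows that the image of $\nu$ under $\ell$ is the centered Gaussian law with variance $q(T)$. By Fubini's theorem,
\[
\langle N\rangle_t-q(t)=\int_0^t\langle g(s),\dot D(s)g(s)\rangle\,ds
=\iint\bigl\langle\ell(dr),D(t\wedge r\wedge r')\,\ell(dr')\bigr\rangle\;,
\]
so that $|\langle N\rangle_t-q(t)|\le D^*$ for $t\le T$. Moreover, both $\langle N\rangle_t$ and $q(t)$ lie in the deterministic interval $[0,T\|Q\|_\infty]$.

Write $N(t)=B(\langle N\rangle_t)$ with $B$ a standard Brownian motion, and let $\Gamma$ be the $\alpha$-H\"older constant of $B$ on that interval. The law of $\Gamma$ depends neither on $\eps$ nor on $\ell$. By H\"older's inequality and \eqref{e:bracket},
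\begin{equation}\label{e:final}
\Bigl\|\sup_{t\le T}|N(t)-B(q(t))|\Bigr\|_p
\le\|\Gamma\,(D^*)^\alpha\|_p
\le\|\Gamma\|_{2p}\,\|D^*\|_{2p}^\alpha\le C\eps^\alpha\;,
\end{equation}
uniformly in $\ell$. At $t=T$, this couples $\ell(M^\eps)$ with a centered Gaussian variable of variance $q(T)$, and \eqref{e:weak} follows. For $\ell=k\delta_T$ we have $g\equiv k$, so $N=\pi_kM^\eps$ and the process $B(q(\cdot))$ has law $\pi_k^*\nu$. In this case \eqref{e:final} gives \eqref{e:strong}.
\end{proof}

\section{Conclusions}\label{s:concl}

We have derived the homogenization theorem of \cite{HP04}, with its rates, from the identity \eqref{e:shift}. This identity supplies both the ergodicity and the regularity that the martingale method requires, with derivative bounds that are uniform in the velocity.

The argument uses that the friction is linear and the noise is additive, as they are in Theorem~\ref{t:main}. It does not cover the extension to position dependent $\sigma$ mentioned in a remark of \cite{HP04}, since displacing the trajectory would then change the diffusion coefficient. We also do not claim that the exponent $\frac12$ is optimal. Finer approximations are known for geometrically ergodic chains and regenerative processes \cite{MR15,BS20}, but they rest on the much harder constructions of Koml\'os--Major--Tusn\'ady type.

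\end{document}
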